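\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\textsf{M}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\eqh}{\approx_{h}}
\newcommand{\eqf}{\approx_{\mathcal F}}
\newcommand{\Impl}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\claim}{\mathsf{claim}}
\newcommand{\exec}{\mathsf{exec}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\clash}{\mathsf{clash}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\slot}{\mathsf{slot}}

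\title{On Characterising Causal Distributability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finitary plain structural conflict net has an essentially distributed
implementation preserving causality, branching time and divergence in full iff it has no fully
reachable pure \M. For essentially distributed nets this solves a problem of van Glabbeek, Goltz
and Schicke-Uffmann. Networks of strictly sequential components implement fewer specifications:
they form the lowest level of a strict infinite hierarchy, graded by the amount of silent
concurrency on a location.
\end{abstract}

\section{Introduction}

This paper asks when a concurrent system can be spread over asynchronously communicating
locations without making any action depend on actions that were independent of it in the
specification.

If causality may change, the answer is known. Van Glabbeek, Goltz and Schicke-Uffmann \cite{GGS13}
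proved that a finitary plain structural conflict net has a distributed implementation iff it has
no \emph{fully reachable pure \M}, that is, iff it never enables a transition together with two
independent transitions that are both in conflict with it. Their result holds for all
equivalences from step failures equivalence to branching ST-bisimilarity with explicit
divergence. Their implementation adds causal dependencies, however. They ask whether a causal
equivalence could have been used instead, and leave open which nets are implementable with
causality, branching time and divergence all intact.

Two classes of implementations occur in \cite{GGS13}. In a \emph{distributed} net every location
is sequential. These nets correspond to networks of sequential components, called LSGA nets. In
an \emph{essentially distributed} net, silent transitions on one location may be concurrent with
each other. The implementation of \cite{GGS13} is of the second kind, and is made sequential
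afterwards. That last step is invisible in ST-semantics, but it can add causal dependencies. So
the causal question arises for each of the two classes.

Our main result, Theorem~\ref{thm-main}, answers it for essentially distributed nets. The
\M\ remains the only obstacle, even up to a branching version of hereditary history preserving
bisimilarity with explicit divergence. The difficulty is that the location at which an action
must be offered can depend on concurrent events, and the action is not allowed to learn about
those. We overcome it by making the choices of locations \emph{correlated} without making them
causally related.

Our implementation uses concurrency within a location, and it may be infinitely branching. We
prove that neither feature can be avoided. Allowing at most $k$ concurrent transitions per
location gives a strictly increasing hierarchy of implementable specifications
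(Theorem~\ref{thm-hierarchy}). Its first level belongs to the LSGA nets, and already misses the
running example of \cite{GGS13}. Furthermore, some finite one-safe net without a fully reachable
pure \M\ has no finitary implementation (Theorem~\ref{thm-finitary}). These lower bounds make no
assumption on the protocol that an implementation follows. We do not obtain an exact description
of the first level. Proposition~\ref{pr-pentagon} shows that our obstruction to it cannot simply
be extended to all chains of conflicts.

\section{Basic Notions}

We use the nets of \cite{GGS13}. They may be infinite, and so may their markings and the sets of
pre- and postplaces of a transition.

\begin{defi}
A \emph{net} is a tuple $N=(S,T,F,M_0,\ell)$ of places $S$, transitions $T$, arc weights
$F:(S\times T)\cup(T\times S)\to\mathbb N$, an initial marking $M_0:S\to\mathbb N$ and a
labelling $\ell:T\to\Act\cup\{\tau\}$. Transitions labelled $\tau$ are \emph{silent}, and the
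others \emph{visible}. The multiset $\pre t$ is given by $\pre t(s)=F(s,t)$; we assume that it is
never empty. A \emph{step} is a finite nonempty multiset of transitions. It is enabled at a
marking $M$ if the sum of its presets is at most $M$. Firing and reachability are as usual. We
write $t\smile u$ if some reachable marking enables the step $\{t\}+\{u\}$.
\end{defi}

\begin{defi}
A net is
\begin{itemize}
\item \emph{plain} if $\ell$ is injective and no transition is silent;
\item \emph{one-safe} if no reachable marking has two tokens on a place;
\item \emph{finitary} if each reachable marking is finite and enables finitely many transitions;
\item a \emph{structural conflict net} if $t\smile u$ implies $\pre t\cap\pre u=\emptyset$.
\end{itemize}
It has a \emph{fully reachable pure \M} if some reachable marking enables each of three
transitions $t,u,v$ with $\pre t\cap\pre u\neq\emptyset$, $\pre u\cap\pre v\neq\emptyset$ and
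$\pre t\cap\pre v=\emptyset$.
\end{defi}

\noindent
Every one-safe net is a structural conflict net. Causality is recorded in the usual way, by
unfolding a net with individual tokens \cite{NPW81,Eng91,MMS97}.

\begin{defi}
The \emph{tokens} and \emph{events} of $N$ are generated as follows. For $1\le i\le M_0(s)$, the
triple $(\bot,s,i)$ is an \emph{initial} token on $s$. If $t\in T$ and $X$ is a set of tokens
with exactly $F(s,t)$ members on each place $s$, then $e=(t,X)$ is an event with label $\ell(t)$.
It \emph{consumes} the tokens in $X$ and \emph{produces} the tokens $(e,s,i)$ on $s$, for
$1\le i\le F(t,s)$. Two different events \emph{compete} if they consume a common token.

A \emph{run} is a finite set of events, no two of which compete, that contains the producer of
every non-initial token consumed by its members. Events that lie in no run are discarded. A run
$R$ \emph{enables} $e$ if $e\notin R$ and $R\cup\{e\}$ is a run. The \emph{marking of $R$} counts
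the tokens that are initial or produced in $R$, and not consumed in $R$.
\end{defi}

\noindent
The \emph{causal order} $<$ is the transitive closure of ``produces a token consumed by''. We
write $P(e)=\{d\mid d<e\}$ for the \emph{past} of $e$, and $\dn e=P(e)\cup\{e\}$. The following
standard facts will be used without further mention.

\begin{obs}
Downward closed subsets of runs are runs. A finite union of runs is a run iff no two of its
events compete. Pairwise unordered events of a run are all enabled at the union of their pasts.
The reachable markings are the markings of runs. The steps enabled at the marking of $R$ are the
multisets of transitions of finite nonempty sets of non-competing events enabled at $R$.
\end{obs}

\begin{defi}
Two events are \emph{rivals}, written $e\bowtie f$, if they compete and some run enables both. In
that case $P(e)\cup P(f)$ is such a run. An event $e$ is \emph{awake} in a run $R$ if
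$P(e)\subseteq R$.
\end{defi}

\noindent
Rivalry is also known as immediate conflict. An event that is awake in $R$ may be enabled, may
have occurred, or may have been disabled by a competitor.

\section{Semantic Equivalences}

For a run $R$, let $\vis(R)$ be the labelled partial order of its visible events. Up to
isomorphism, these orders are the \emph{pomset traces} of the net. A \emph{trace} of $R$ is the
sequence of labels of a linearisation of $\vis(R)$. We write $R\Rightarrow R'$ if $R'\supseteq R$
is a run and all events of $R'\setminus R$ are silent. A run is \emph{stable} if it enables no
silent event. A net is \emph{divergence-free} if it has no infinite strictly increasing chain
$R_0\Rightarrow R_1\Rightarrow\cdots$.

The coarsest equivalence we consider is that of \cite{GGS13}.

\begin{defi}
Let $\sigma\in\Act^*$ and let $X$ be a finite set of finite multisets of actions. Then
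$\langle\sigma,X\rangle$ is a \emph{step failure pair} of a net if it has a stable run with trace
$\sigma$ whose marking enables no step with multiset of labels in $X$. Nets with the same step
failure pairs are \emph{step failures equivalent}, written $\eqf$.
\end{defi}

The finest one combines hereditary history preserving bisimilarity \cite{Bed91,GG01} with
branching bisimilarity \cite{GW96}.

\begin{defi}\label{df-hhp}
A \emph{branching hereditary history preserving bisimulation} between two nets is a set $\B$ of
triples $(R_1,f,R_2)$, consisting of a run of each net and an isomorphism
$f:\vis(R_1)\to\vis(R_2)$. It must contain $(\emptyset,\emptyset,\emptyset)$, and each of its
triples must satisfy the following conditions and their symmetric counterparts.
\begin{enumerate}
\item If $R_1$ enables $e$, then $R_2\Rightarrow R_2^\dagger$ for some $R_2^\dagger$ with
  $(R_1,f,R_2^\dagger)\in\B$, such that either $e$ is silent and
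  $(R_1\cup\{e\},f,R_2^\dagger)\in\B$, or $R_2^\dagger$ enables an event $e'$ with the label of
  $e$ and $(R_1\cup\{e\},f',R_2^\dagger\cup\{e'\})\in\B$ for some $f'\supseteq f$.
\item For each run $R_1'\subseteq R_1$ there is a run $R_2'\subseteq R_2$ with
  $(R_1',f{\upharpoonright}\vis(R_1'),R_2')\in\B$.
\end{enumerate}
For a net $N$ without silent transitions, we write $I\eqh N$ if there is such a bisimulation
between $I$ and $N$, and $I$ is divergence-free.
\end{defi}

\noindent
As our specifications have no silent transitions, the last requirement is what explicit
divergence amounts to; compare \cite[Section~3]{GGS13}.

\begin{prop}\label{pr-finer}
If $I\eqh N$ then $I\eqf N$.
\end{prop}

\begin{proof}
By Clause~1, a run of either net with trace $\sigma$ is related to a run of the other with trace
$\sigma$. The run of $I$ extends silently to a stable one, which is still related to the same run
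of $N$. So it suffices to show that $R$ and $C$ enable steps with the same labels whenever
$(R,f,C)\in\B$ and $R$ is stable.

Take non-competing events enabled at one of these two runs, and add them one by one. Clause~1
extends the other run by visible events with the same labels, and possibly by silent events. The
new visible events are pairwise unordered, since $f$ extends to an isomorphism. None of them has
a new silent event in its past: a minimal such event would be enabled at the original run, which
is stable. Hence they are all enabled at the original run.
\end{proof}

In proofs it is more convenient to work with a function than with a relation.

\begin{defi}\label{df-causal}
Let $N$ be a net without silent transitions. A \emph{causal implementation} of $N$ is a net $I$
with a map $\pi$ from the visible events of $I$ to the events of $N$ that satisfies the
conditions below. We call $\hat e$ a \emph{copy} of $\pi(\hat e)$.
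\begin{itemize}
\item[(C1)] For each run $R$ of $I$, the map $\pi$ restricts to an isomorphism from $\vis(R)$
  onto a run $\pi(R)$ of $N$.
\item[(C2)] If $R$ is stable and $\pi(R)$ enables $e$, then $R$ enables a copy of $e$.
\item[(C3)] For each run $R$ there is a stable run $R'$ with $R\Rightarrow R'$.
\end{itemize}
\end{defi}

\begin{prop}\label{pr-causal}
\leavevmode
\begin{enumerate}
\item If $I$ is a divergence-free causal implementation of $N$, then $I\eqh N$.
\item Let $N$ be plain and one-safe, and let $I$ satisfy (C3). If all pomset traces of $I$, and
  all its step failure pairs of the form $\langle\sigma,\{\{a\}\}\rangle$, are also those of $N$,
  then $I$ is a causal implementation of $N$. In particular this is so if $I\eqh N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take all triples $(R,\pi{\upharpoonright}\vis(R),\pi(R))$. Events of $I$ are matched by (C1),
and events of $N$ by (C3) and (C2). A subrun $R'$ of $R$ is matched by $\pi(R')$. A subrun of
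$\pi(R)$ is matched by the downward closure of its preimage in $R$.

(2) A run of $N$ enables at most one event with a given label. So $N$ has at most one run with a
given trace, and each $\vis(R)$ has exactly one isomorphism onto a run of $N$. By uniqueness
these isomorphisms agree on subruns, and thus combine into a map $\pi$ satisfying (C1). Let $R$
be stable with trace $\sigma$, and let $\pi(R)$ enable an event $e$ labelled $a$. Then
$\langle\sigma,\{\{a\}\}\rangle$ is not a step failure pair of $N$, nor of $I$. So $R$ enables an
event labelled $a$, and its image can only be $e$. The last statement follows from Clause~1 and
Proposition~\ref{pr-finer}.
\end{proof}

\noindent
Our counterexamples will be plain and one-safe. So our negative results apply to every notion of
implementation that respects pomset traces and failures and introduces no divergence.

For any event $u$ of a causal implementation we write $W(u)=\pi(\dn u)$. By (C1), a copy $\hat e$
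of $e$ has $W(\hat e)=\dn e$ and $\pi(P(\hat e))=P(e)$.

\begin{lem}\label{lem-basic}
Let $R$ be a run of a causal implementation of $N$.
\begin{enumerate}
\item If $C\supseteq\pi(R)$ is a run of $N$, there is a stable run $R'\supseteq R$ with
  $\pi(R')=C$.
\item If $R$ is stable, $R'\supseteq R$ is a run and $u\in R'\setminus R$, then
  $W(u)\not\subseteq\pi(R)$.
\item If $R$ enables two different events that are copies of the same event or of rivals, then
  these two events compete.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (C3) and (C2) alternately.
(2) A minimal event $v$ of $\dn u\setminus R$ is enabled at $R$, and hence visible. As $\pi$ is
injective on $\vis(R\cup\{v\})$, we have $\pi(v)\in W(u)\setminus\pi(R)$.
(3) Otherwise both events could be added to $R$, contradicting (C1).
\end{proof}

\section{Distributed Systems}

A transition takes its input tokens in one atomic operation, so it has to reside with its
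preplaces. Its output tokens travel as asynchronous messages. The first two notions below are
those of \cite{GGS13}; the third interpolates between them.

\begin{defi}
A \emph{distribution} of a net is a map $D$ from its places and transitions to a set of
locations, such that $D(s)=D(t)$ whenever $s\in\pre t$. A net is
\begin{itemize}
\item \emph{distributed} if it has a distribution with $D(t)\neq D(u)$ whenever $t\smile u$;
\item \emph{essentially distributed} if it has a distribution with $D(t)\neq D(u)$ whenever
  $t\smile u$ and $t$ is visible;
\item \emph{$k$-distributed}, for $k\geq1$, if it is essentially distributed by means of a
  distribution for which no reachable marking enables a step of more than $k$ transitions on one
  location.
\end{itemize}
\end{defi}

\noindent
Thus the distributed nets are the $1$-distributed ones. An event resides on the location of its
transition.

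\begin{obs}\label{obs-loc}
In an essentially distributed net,
\begin{enumerate}
\item competing events are co-located;
\item a visible event of a run is comparable with each co-located event of that run;
\item if the net is $k$-distributed, no run has $k+1$ pairwise unordered co-located events.
\end{enumerate}
\end{obs}

Every LSGA net is distributed. Conversely, an essentially distributed net becomes an LSGA net if
each location is given a marked control place with a self-loop to each of its transitions, and
this preserves step failures \cite[Sections~3 and~4.3]{GGS13}. In a distributed net the
co-located events of a run are already totally ordered, so the control places change neither the
runs nor their orders. Hence LSGA nets and distributed nets causally implement the same
specifications.

\section{Causally Distributable Systems}

\subsection{Characterising causal distributability}

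\begin{thm}\label{thm-main}
For a finitary plain structural conflict net $N$ the following are equivalent.
\begin{enumerate}
\item $N$ has no fully reachable pure \M.
\item There is an essentially distributed net $I$ with $I\eqh N$.
\item There is an essentially distributed net $I$ with $I\eqf N$.
\end{enumerate}
If $N$ has finitely many events, then $I$ can be chosen finite.
\end{thm}

\noindent
Proposition~\ref{pr-finer} shows that (2) implies (3). Given (3), adding control places yields a
distributed net that is step failures equivalent to $N$. By \cite[Section~5.1]{GGS13}, no such
net exists for a plain structural conflict net with a fully reachable pure \M. So (3) implies
(1). It remains to show that (1) implies (2). The following example displays the difficulty.

\begin{exa}\label{ex-box}
One agent makes a choice that enables either $a$ or $c$. Independently, a second agent makes a
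choice that enables either $b$ or $d$. Each of the pairs $\{a,b\}$, $\{b,c\}$ and $\{c,d\}$
shares a marked preplace, whereas $a$ and $d$ share none. This is the running example of
\cite[Section~5.4]{GGS13}, without its fifth branch.

The two enabled actions have to be offered on the same location, except that $a$ and $d$ have to
be offered on different ones. No fixed assignment of locations achieves this. Moreover, neither
agent may be told what the other has chosen, for that would create a causal dependency.

With two locations, this requirement is the input--output relation of a Popescu--Rohrlich box
\cite{PR94}. Such a box passes no information between its users: each of them may obtain either
output. In a net it can be realised by letting each agent pick a location through a silent
transition, and putting forbidden pairs of picks in conflict. The first pick then constrains the
second, but does not cause it.
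\end{exa}

\subsection{The slot claiming implementation}\label{sec-impl}

Let $N$ be a finitary structural conflict net without silent transitions. The equivalence classes
generated by $\bowtie$ on its events are called \emph{regions}. Each region gets a supply of
single-use locations, called \emph{slots}. We name the slots of a region by the events of that
region, merely in order to have enough of them.

\begin{defi}
A \emph{claim} is a pair $(e,n)$ of events of the same region, read as ``$e$ claims slot $n$''.
Two claims $(e,n)$ and $(f,m)$ of the same region, with $e\neq f$, \emph{clash} if
\[
  e\bowtie f \text{ and } n\neq m, \qquad\text{or}\qquad e\not\bowtie f \text{ and } n=m.
\]
The \emph{slot claiming implementation} $\Impl(N)$ has, for each claim $(e,n)$, a silent
transition $\claim_{e,n}$ and a transition $\exec_{e,n}$ with the label of $e$. Its places and
arcs are listed in Table~\ref{tab-impl}. All arc weights are $1$.
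\end{defi}

\begin{table}[ht]
\[
\begin{array}{lllll}
\textbf{Place} & \text{Marked} & \text{Pretransitions} & \text{Posttransitions} & \text{for all}\\
\hline
\idle_e & \text{yes} & & \claim_{e,n}\ (\text{all } n) & \text{events } e\\
\done_{d,e} & \text{no} & \exec_{d,m}\ (\text{all } m) & \claim_{e,n}\ (\text{all } n) & d<e\\
\clash_{\{\gamma,\gamma'\}} & \text{yes} & & \claim_\gamma,\ \claim_{\gamma'} &
   \text{clashing claims } \gamma,\gamma'\\
\ready_{e,n} & \text{no} & \claim_{e,n} & \exec_{e,n} & \text{claims } (e,n)\\
\slot_n & \text{yes} & & \exec_{e,n}\ (\text{all } e) & \text{slots } n
\end{array}
\]
\caption{The slot claiming implementation. A marked place carries one token.}\label{tab-impl}
\end{table}

An event claims a slot as soon as it is awake, whether or not it has been disabled. The claim
decides only where the event is offered. The choice between rivals stays open until one of them
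takes the token of their common slot. All places by which claims constrain each other are marked
initially and never refilled, so they carry no causality. The net $\Impl(N)$ is finite if $N$ has
finitely many events.

\section{The Correctness Proof}

In this section $N$ is as in Section~\ref{sec-impl}, and has no fully reachable pure \M. What
has to be shown is that an event always finds a slot. This could fail if two of its rivals had
claimed different slots, possibly long ago. The first two lemmas exclude that.

\begin{lem}\label{lem-local}
If a run enables $e$, $f$ and $g$, where $e\bowtie f\bowtie g$ and $e\neq g$, then $e\bowtie g$.
\end{lem}

\begin{proof}
Let $t,u,v$ be the transitions of $e,f,g$. Each is enabled at the marking of the run, and
$\pre u$ meets both $\pre t$ and $\pre v$. As there is no fully reachable pure \M, we have
$\pre t\cap\pre v\neq\emptyset$. If $e$ and $g$ did not compete then $t\smile v$, which is
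impossible in a structural conflict net.
\end{proof}

\begin{lem}\label{lem-trans}
If $e$, $f$ and $g$ are awake in a common run, where $e\bowtie f\bowtie g$ and $e\neq g$, then
$e\bowtie g$.
\end{lem}

\begin{proof}
The set $C=P(e)\cup P(f)\cup P(g)$ is a run. Its subrun $P(e)\cup P(f)$ enables $e$ and $f$. Add
the remaining events of $C$ one at a time, in an order compatible with $<$. We show that $e$ and
$f$ stay enabled.

Let $h\in P(g)$ be added to a run that enables $e$ and $f$. Since $P(f)\cup P(g)$ enables $f$,
the event $h$ differs from $f$ and does not compete with it. So $f$ stays enabled, and $h\neq e$.
If $h$ competed with $e$, then $h\bowtie e\bowtie f$, and Lemma~\ref{lem-local} would give
$h\bowtie f$, a contradiction. So $e$ stays enabled too.

Hence $C$ enables $e$ and $f$. By symmetry it enables $g$, and Lemma~\ref{lem-local} applies.
\end{proof}

Because of $\idle_e$, a run of $\Impl(N)$ contains at most one claim for $e$, and hence at most
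one execution of $e$. So no place ever receives two tokens, and within a run we may name events
by their transitions. Let $\pi$ map the events of $\exec_{e,n}$ to $e$, and put
$\pi(R)=\{e\mid\exists n.\ \exec_{e,n}\in R\}$. The places $\done$ and $\clash$ ensure the
following.

\begin{obs}\label{obs-claims}
If $\claim_{e,n}\in R$ then $P(e)\subseteq\pi(R)$. If moreover $\claim_{f,m}\in R$, for some
$f\neq e$ in the region of $e$, then $e\bowtie f$ iff $n=m$.
\end{obs}

\begin{lem}\label{lem-C1}
$\Impl(N)$ satisfies (C1).
\end{lem}

\begin{proof}
We show by induction on $R$ that $\pi(R)$ is a run. Suppose that $C=\pi(R)$ is a run and that $R$
enables $\exec_{e,n}$. Then $e$ is awake in $C$ and $e\notin C$. If $C$ does not enable $e$, take
a minimal $f\in C$ that competes with $e$. The run $P(e)\cup P(f)\subseteq C$ enables $e$, by
minimality of $f$. It also enables $f$, because $f\in C\setminus P(e)$. So $e\bowtie f$. By
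Observation~\ref{obs-claims}, $f$ has claimed slot $n$ as well. Its execution has emptied
$\slot_n$, a contradiction.

If $d<e$ in $\pi(R)$, then $\done_{d,e}$ puts the execution of $d$ below that of $e$. Conversely,
all non-initial tokens lie on places $\ready$ and $\done$. So a causal chain from the execution of
$d$ to that of $e$ yields $d<e$.
\end{proof}

\begin{lem}\label{lem-C2}
$\Impl(N)$ satisfies (C2).
\end{lem}

\begin{proof}
Let $R$ be stable, and let $C=\pi(R)$ enable $e$. Let $K$ be the region of $e$, and let $Z$ be
the set of events of $K$ that have a claim in $R$. For $f\in Z$ write $n_f$ for the claimed slot.
All events of $Z\cup\{e\}$ are awake in $C$.

Suppose $e\notin Z$. We find a slot $n$ such that, for all $g\in Z$,
\begin{equation}\label{eq-slot}
  e\bowtie g \iff n=n_g .
\end{equation}
If $e$ has a rival $f\in Z$, take $n=n_f$. Then (\ref{eq-slot}) holds for $g=f$. For $g\neq f$,
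Lemma~\ref{lem-trans} shows that $e\bowtie g$ iff $f\bowtie g$, and by
Observation~\ref{obs-claims} the latter holds iff $n_f=n_g$. If $e$ has no rival in $Z$, take
$n\in K$ different from all $n_g$. This is possible because $Z$ is a finite proper subset of $K$.
By (\ref{eq-slot}), $(e,n)$ clashes with no claim in $R$. So $R$ enables $\claim_{e,n}$,
contradicting stability.

Hence $e\in Z$. Put $n=n_e$. As $e\notin C$, the place $\ready_{e,n}$ is marked. If $\slot_n$ had
been emptied by some $\exec_{f,n}$, then $f\in C$ would be a rival of $e$, by
Observation~\ref{obs-claims}. This is impossible, since $C$ enables $e$. So $R$ enables
$\exec_{e,n}$.
\end{proof}

\begin{lem}\label{lem-div}
$\Impl(N)$ is divergence-free, and hence satisfies (C3).
\end{lem}

\begin{proof}
Each event that is awake in $\pi(R)$ is enabled at one of the finitely many subruns of $\pi(R)$.
As $N$ is finitary, there are finitely many such events. Silent events leave $\pi(R)$ unchanged,
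and each of them uses up the token on $\idle_e$ for an awake event $e$.
\end{proof}

\begin{lem}\label{lem-distr}
$\Impl(N)$ is essentially distributed. It is $k$-distributed if no run of $N$ has more than $k$
awake events in one region.
\end{lem}

\begin{proof}
For each slot $n$, put $\slot_n$ and all $\ready_{e,n}$ and $\exec_{e,n}$ on one location. For
each region, put its transitions $\claim_{e,n}$ and their preplaces on one further location. This
is a distribution. All transitions on the location of slot $n$ need the single token on
$\slot_n$, so a step contains at most one of them. The location of a region has only silent
transitions. A step on it consists of claims for different awake events of that region.
\end{proof}

By Lemmas~\ref{lem-C1}--\ref{lem-div} and Proposition~\ref{pr-causal}(1) we have
$\Impl(N)\eqh N$. Together with Lemma~\ref{lem-distr} this completes the proof of
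Theorem~\ref{thm-main}.

\section{The Limits of Causal Implementation}

\subsection{Concurrency within a location}

An implementation need not resemble $\Impl(N)$. It could withdraw an offer and renew it
elsewhere, or let independent agents race for tokens. We show that no such protocol helps a
$k$-distributed net when $k+1$ independent rivals have to meet.

\begin{defi}\label{df-longM}
Let $C$ be a run of $N$. A \emph{$k$-cell over $C$} is a set of $k+1$ pairwise rivals
$e_0,\dots,e_k$ such that $C\cup P(e_0)\cup\dots\cup P(e_k)$ is a run enabling each of them, and
\[
  P(e_i)\cap P(e_j)\subseteq C \qquad\text{for } i\neq j .
\]
A \emph{long \M\ of order $k$} is a sequence $Z_1,\dots,Z_m$ of $k$-cells over a common run $C$,
with $Z_i\cap Z_{i+1}\neq\emptyset$ for $i<m$, together with unordered events $e\in Z_1$ and
$f\in Z_m$ such that $C\cup\dn e\cup\dn f$ is a run.
\end{defi}

The next lemma says that the meeting place of a cell is fixed once the implementation has come to
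rest at $C$. Its proof is a valency argument in the style of \cite{FLP85}.

\begin{lem}\label{lem-commit}
Let $I$ be a $k$-distributed causal implementation of $N$, with distribution $D$. Let $R$ be a
stable run of $I$, and let $Z=\{e_0,\dots,e_k\}$ be a $k$-cell over $C=\pi(R)$. Then all copies
$\hat e$ of members of $Z$ for which $R\cup\dn\hat e$ is a run reside on one location.
\end{lem}

\begin{proof}
Put $C^+=C\cup P(e_0)\cup\dots\cup P(e_k)$. Call a run $X$ of $I$ \emph{admissible} if
$R\subseteq X$ and $\pi(X)\subseteq C^+$. Call it \emph{complete} if moreover it is stable and
$\pi(X)=C^+$. By Lemma~\ref{lem-basic}(1), each admissible run extends to a complete one. By
(C2), a complete run $Y$ enables a copy of each $e_j$. By Lemma~\ref{lem-basic}(3), all copies of
members of $Z$ enabled at $Y$ reside on one location, which we call $\lambda(Y)$.

Let $Y$ be complete, and let it enable the copies $\hat e_0,\dots,\hat e_k$ of $e_0,\dots,e_k$.
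Then
\begin{equation}\label{eq-star}
  \text{no location hosts an event of } P(\hat e_j)\setminus R \text{ for every } j=0,\dots,k .
\end{equation}
For suppose that $u_j\in P(\hat e_j)\setminus R$, for $j=0,\dots,k$, are co-located. If
$u_i\le u_j$ with $i\neq j$, then $W(u_i)\subseteq P(e_i)\cap P(e_j)\subseteq C$, contrary to
Lemma~\ref{lem-basic}(2). So the $u_j$ are $k+1$ pairwise unordered events of $Y$, contrary to
Observation~\ref{obs-loc}(3).

\medskip\noindent
\emph{Claim 1 (offers are final). If an admissible run $X$ enables a copy $\hat e$ of a member of
$Z$, and $Y\supseteq X$ is complete, then $\lambda(Y)=D(\hat e)$.}

Suppose not. For each $j$, the run $X_j=X\cup P(\hat e_j)\subseteq Y$ enables $\hat e_j$. The
events $\hat e$ and $\hat e_j$ reside on different locations, so they are different and do not
compete. By Lemma~\ref{lem-basic}(3), $X_j$ does not enable $\hat e$. Now $X$ enables $\hat e$,
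and $\hat e\notin X_j$ because $\pi(\hat e)\notin C^+$. Hence some
$u_j\in P(\hat e_j)\setminus X$ competes with $\hat e$. All the $u_j$ reside on $D(\hat e)$,
contradicting (\ref{eq-star}).

\medskip\noindent
\emph{Claim 2 (no location is lost). If $X$ and $X\cup\{u\}$ are admissible and $Y\supseteq X$ is
complete, then there is a complete run $Y'\supseteq X\cup\{u\}$ with $\lambda(Y')=\lambda(Y)$.}

By (\ref{eq-star}) there is a $j$ such that no event of $P(\hat e_j)\setminus X$ resides on
$D(u)$. The run $X_j=X\cup P(\hat e_j)$ is admissible and enables $\hat e_j$. None of its events
competes with $u$, so $X_j\cup\{u\}$ is an admissible run. Extend it to a complete run $Y'$.
Claim~1, applied to $X_j\subseteq Y'$, gives $\lambda(Y')=D(\hat e_j)=\lambda(Y)$.

\medskip
Now fix a complete run $Y_0$, and let $\hat e$ be as in the lemma. The run $X=R\cup P(\hat e)$ is
admissible and enables $\hat e$. Adding the events of $X\setminus R$ one at a time, Claim~2 yields
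a complete run $Y\supseteq X$ with $\lambda(Y)=\lambda(Y_0)$. By Claim~1,
$D(\hat e)=\lambda(Y_0)$.
\end{proof}

\begin{thm}\label{thm-longM}
A net with a long \M\ of order $k$ has no $k$-distributed causal implementation.
\end{thm}

\begin{proof}
Suppose it has one. By Lemma~\ref{lem-basic}(1) there is a stable run $R$ with $\pi(R)=C$, and
each member of each cell $Z_i$ has a copy in some extension of $R$. Lemma~\ref{lem-commit}
assigns a location to each cell. As consecutive cells intersect, all these locations are equal.
Extend $R$ to a run with image $C\cup\dn e\cup\dn f$. Its copies of $e$ and $f$ are co-located,
and by (C1) they are unordered. This contradicts Observation~\ref{obs-loc}(2).
\end{proof}

\noindent
The theorem covers implementations that diverge, as long as they can always come to rest.

\begin{thm}\label{thm-hierarchy}
For each $k\geq1$ there is a finite acyclic plain one-safe net $N_k$ such that $I\eqh N_k$ holds
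for some finite $(k+1)$-distributed net $I$, whereas $N_k$ has no $k$-distributed causal
implementation.
\end{thm}

\begin{proof}
Take sets $Z_1\supseteq\{a,b\}$, $Z_2\supseteq\{b,c\}$ and $Z_3\supseteq\{c,d\}$, each with $k-1$
further members that belong to no other of these sets. Let $V$ be their union. Call two members
of $V$ \emph{compatible} if they lie in a common $Z_i$, or if they are $a$ and $d$. The maximal
sets of pairwise compatible members are $Z_1$, $Z_2$, $Z_3$ and $\{a,d\}$.

The members of $V$ are transitions of $N_k$. For each $i$ there is a marked place whose
posttransitions are the members of $Z_i$. For each incompatible pair $\{v,w\}$ there is a marked
place with two further posttransitions $g_{v,w}$ and $g_{w,v}$. Each $g_{v,w}$ has one postplace
of its own, which is a preplace of $v$. All transitions have different visible labels.

Every transition has exactly one event. The pasts of the members of $V$ are pairwise disjoint,
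and a subset of $V$ is awake in some run iff its members are pairwise compatible. Hence
$Z_1,Z_2,Z_3$, with the events $a$ and $d$, form a long \M\ of order $k$ over the empty run.
Theorem~\ref{thm-longM} gives the negative statement.

Any three members of $V$ that are enabled together lie in a common $Z_i$, and thus share a
preplace. The other transitions share preplaces only in pairs. So $N_k$ has no fully reachable
pure \M. Its regions are $V$ and the pairs $\{g_{v,w},g_{w,v}\}$, and at most $k+1$ events of a
region are awake in any run. By Lemma~\ref{lem-distr} we can take $I=\Impl(N_k)$.
\end{proof}

The net $N_1$ is that of Example~\ref{ex-box}. The full running example of \cite{GGS13} contains
the same long \M\ of order $1$.

\begin{cor}
The running example of \cite{GGS13} has no fully reachable pure \M, but no LSGA net implements it
causally. In particular, essentially distributed nets cannot in general be converted into LSGA
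nets up to causal equivalence.
\end{cor}

\subsection{Races}

One might expect every chain of rivals between two concurrent events to rule out a distributed
implementation. This is not so: the condition on pasts in Definition~\ref{df-longM} cannot be
dropped.

\begin{prop}\label{pr-pentagon}
There is a finite acyclic plain one-safe net $N$ with events $t_1\bowtie\dots\bowtie t_5$, where
$t_1$ and $t_5$ are unordered events of a run, and a finite distributed net $I$ with $I\eqh N$.
\end{prop}

\begin{proof}
In $N$, each of the pairs of transitions $\{x,\bar x\}$, $\{y,\bar y\}$, $\{z,\bar z\}$ and
$\{t_i,t_{i+1}\}$, for $i=1,\dots,4$, shares a marked preplace. Furthermore each $t_i$ needs a
token, through a separate place, from each of its causes:
\[
  t_1:\ x,\bar z\qquad t_2:\ x,\bar y\qquad t_3:\ z\qquad t_4:\ \bar x,y\qquad t_5:\ y,\bar z .
\]
Two different $t_i$ and $t_j$ are awake in a common run iff $|i-j|=1$ or $\{i,j\}=\{1,5\}$. So
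the events $t_i$ are related as stated.

The net $I$ keeps the three binary choices. Its other transitions are listed below. Each has one
shared preplace, which is initially marked, and needs a token from each of its causes through a
separate place. The transitions $w_x,w_y,r_x,r_y$ are silent, whereas $t_i'$ and $t_i''$ are
copies of $t_i$.
\[
\begin{array}{ll}
\text{Shared preplace} & \text{Transitions, with their causes}\\
\hline
\mathsf{race} & w_x\,(x),\quad w_y\,(y)\\
\mathsf{home}_x & t_1'\,(x,\bar z),\quad r_x\,(w_x)\\
\mathsf{home}_y & t_5'\,(y,\bar z),\quad r_y\,(w_y)\\
\mathsf{centre} & t_1''\,(r_x,\bar z),\quad t_2''\,(r_x,\bar y),\quad t_3''\,(z),\quad
                  t_4''\,(r_y,\bar x),\quad t_5''\,(r_y,\bar z)
\end{array}
\]
Thus the winner of the race withdraws its offer at home and moves it to the centre. Give each row
and each binary choice its own location. At most one transition ever fires on a location, so $I$
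is distributed and divergence-free.

Each copy has the required visible causes. The event $t_1'$ excludes $r_x$, and hence $t_1''$ and
$t_2''$. Likewise $t_5'$ excludes $t_4''$ and $t_5''$, and the $t_i''$ exclude each other. So no
run has two copies of one event, or copies of two rivals. This gives (C1).

Condition (C2) is clear for the binary choices. Let $R$ be stable, and let $\pi(R)$ enable $t_i$.
If $t_j''\in R$, then $t_j$ is awake together with $t_i$ and is neither $t_i$ nor a rival of it,
so $\{i,j\}=\{1,5\}$. Hence $\mathsf{centre}$ is marked if $i\in\{2,3,4\}$, which settles $i=3$.
If $i=2$, then $y\notin R$ and $t_1'\notin R$. By stability $w_x,r_x\in R$, so $t_2''$ is enabled.
If $i=1$ and $r_x\notin R$, then $t_1'$ is enabled. If $i=1$ and $r_x\in R$, then $w_y\notin R$,
so $t_5''\notin R$ and $t_1''$ is enabled. The cases $i=4,5$ are symmetric. Now apply
Proposition~\ref{pr-causal}(1).
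\end{proof}

\subsection{Finitary implementations}

Finally we let one of the agents of Example~\ref{ex-box} repeat its choice. The net $N_\infty$
has marked places $i,j,q,s,x$, unmarked places $p,r,v,y$, and the following transitions, each
given by its pre- and postplaces and labelled by its name:
\[
\begin{array}{llll}
\alpha: i\to p &\quad \gamma: i\to v &\quad \beta: j\to r &\quad \delta: j\to y\\
a: p,q\to i,q &\quad b: q,r,s\to\emptyset &\quad c: s,v,x\to\emptyset &\quad d: x,y\to\emptyset .
\end{array}
\]
It is plain and one-safe. At most two of $a,b,c,d$ are ever enabled together, so it has no fully
reachable pure \M, and Theorem~\ref{thm-main} applies to it.

\begin{thm}\label{thm-finitary}
No finitary essentially distributed net $I$ satisfies $I\eqh N_\infty$.
\end{thm}

\begin{proof}
Suppose $I$ does. By Proposition~\ref{pr-causal}(2) it is a causal implementation. The
transitions $\beta$, $\delta$ and $d$ have one event each, and $P(d)=\{\delta\}$. As $I$ is
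finitary and divergence-free, K\H{o}nig's lemma shows that it has only finitely many runs with at
most one visible event. So $d$ has finitely many copies. For a run $X$ of $I$, let $\Delta(X)$ be
the set of copies $\hat d$ of $d$ for which $X\cup\dn\hat d$ is a run. This set can only shrink
when $X$ grows.

Let $C_n$ be the run of $N_\infty$ with trace $(\alpha a)^n$. Among the runs $X$ with
$\pi(X)=C_n$ for some $n$, choose one for which $\Delta(X)$ is minimal. From now on
$\alpha,\gamma,a,b,c$ denote the next events of these transitions after $C_n$. We have
$a\bowtie b\bowtie c\bowtie d$.

By Lemma~\ref{lem-basic}(1) there is a stable run $Y\supseteq X$ with image $C_n\cup\{\beta\}$,
and there are stable runs $Y_a,Y_c\supseteq Y$ with images $C_n\cup\{\beta,\alpha\}$ and
$C_n\cup\{\beta,\gamma\}$. By (C2), $Y_a$ enables copies $\hat a$ and $\hat b$, and $Y_c$ enables
copies $\hat c$ and $\hat b'$. As $P(b)\subseteq\pi(Y)$, Lemma~\ref{lem-basic}(2) shows that
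$\hat b$ and $\hat b'$ are already enabled at $Y$. By Lemma~\ref{lem-basic}(3), the events
$\hat a,\hat b,\hat b',\hat c$ are therefore co-located.

The run $X_a=X\cup\dn\hat a$ has image $C_{n+1}$, so $\Delta(X_a)=\Delta(X)$ by minimality. The
run $X_c=X\cup P(\hat c)$ has image $C_n\cup\{\gamma\}$. By Lemma~\ref{lem-basic}(1) it extends to
a run containing a copy $\hat d$ of $d$. So $\hat d\in\Delta(X_c)\subseteq\Delta(X)=\Delta(X_a)$.

Both $X_c\cup\{\hat c\}$ and $X_c\cup\dn\hat d$ are runs. Their union is not, because
$c\bowtie d$. So $\hat c$ competes with some $u\in\dn\hat d$, and $u$ is co-located with $\hat c$
and $\hat a$. Both $u$ and $\hat a$ lie in the run $X_a\cup\dn\hat d$, so they are comparable by
Observation~\ref{obs-loc}(2). Since $a\notin W(u)$, we must have $u<\hat a$. Then $u\in Y_a$ and
$W(u)\subseteq\dn a\cap\dn d=\emptyset$. By Lemma~\ref{lem-basic}(2), $u\in Y\subseteq Y_c$. But
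$Y_c$ enables $\hat c$, which competes with $u$. This is a contradiction.
\end{proof}

\section{Conclusion}

We have shown that for essentially distributed implementations the criterion of \cite{GGS13}
holds all the way from step failures equivalence to branching hereditary history preserving
bisimilarity with explicit divergence. For finite nets the class of implementable specifications
is thus decidable, since a fully reachable pure \M\ is a coverability property. The construction
does not use that labels are distinct, so it also applies to labelled specifications without such
an \M.

The cost of causality lies in the implementations. No fixed bound on the silent concurrency within
a location suffices for all specifications, and a finite specification may need an implementation
that is not finitary. Two questions remain open. The first is to describe exactly which
specifications have causal LSGA implementations. Theorem~\ref{thm-longM} gives a necessary
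condition, and Proposition~\ref{pr-pentagon} shows that an exact one has to take races into
account. The second is to describe which finite nets have finite causal implementations.

The \M\ as an obstacle to distribution goes back to \cite{GGS08}. Chains of conflicts, under the
name long \M, are discussed in \cite{GGS13}, where they are implemented up to ST-semantics. The
closest earlier work on causality is that of Schicke, Peters and Goltz \cite{SPG11}. They show
that a repeated pure \M\ has no finite one-safe distributed implementation up to completed pomset
trace equivalence, a linear time notion. Their argument, like ours, follows tokens with
independent causal pasts to a common location. Our counterexamples have no fully reachable pure
\M, and Theorem~\ref{thm-longM} excludes infinite and non-safe implementations as well. Peters,
Schicke and Nestmann \cite{PSN11} prove that encodings of mixed choice into the asynchronous
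$\pi$-calculus must add causal dependencies.

Several of our ideas are borrowed. Representing a conflict relation by one marked place for each
conflicting pair is standard since \cite{NPW81}. The pattern of Example~\ref{ex-box} is that of
the Bell test of Clauser, Horne, Shimony and Holt \cite{CHSH69}. Its solution without signalling
is due to Popescu and Rohrlich \cite{PR94}. Abramsky and Brandenburger \cite{AB11} study in
general such families of local solutions that admit no global one, and Gavoille, Kosowski and
Markiewicz \cite{GKM09} introduced a non-signalling model of distributed graph algorithms.
Lemma~\ref{lem-commit} adapts the valency method of Fischer, Lynch and Paterson \cite{FLP85}, and
Theorem~\ref{thm-hierarchy} is an analogue of Herlihy's consensus hierarchy \cite{Her91}. No
component crashes in our setting. The role of a crashed process is played by a concurrent event,
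for which a causal implementation is not allowed to wait.

\end{document}
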